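\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Picard-Vessiot theory over arbitrary bialgebras]
{Picard-Vessiot theory of simple module algebras over arbitrary bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
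Masuoka and Yanagawa \cite{MY} derived Hardouin's theorems on iterative $q$-difference rings from the theory of artinian simple module algebras over a cocommutative pointed Hopf algebra. We prove those theorems, including the Galois correspondence for all closed subgroup schemes, for every simple commutative module algebra over every bialgebra. No chain condition is needed. When the constants are algebraically closed, we determine exactly which families of equations have a Picard-Vessiot ring. We also show that the $\times_R$-bialgebra of \cite{MY} is a smash product in every characteristic, so that iterative $q$-difference modules are equivalent to iterative differential modules.
\end{abstract}

\maketitle

\section*{Introduction}

In the Hopf-algebraic form of Picard-Vessiot Theory, which goes back to Takeuchi \cite{T} (1989), the operators form a bialgebra $D$, the coefficients form a commutative $D$-module algebra $K$, and a system of linear equations is a module over the smash product $K\#D$. Amano and Masuoka \cite{AM} (2005) proved the unique existence of Picard-Vessiot rings, the representability of their automorphism groups, and the Galois correspondence. They assumed that (i)~$D$ has an antipode, (ii)~$D$ is cocommutative, (iii)~$D$ is pointed, (iv)~the irreducible component of $1$ in $D$ is Birkhoff-Witt, and (v)~$K$ and its extensions are artinian as well as simple.

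The iterative $q$-difference operators of Hardouin \cite{H} (2010) come from a Hopf algebra which violates (ii). Masuoka and Yanagawa \cite{MY} (2013) showed that her main theorems nevertheless follow from \cite{AM}. To an iterative $q$-difference ring $R$ they attached a cocommutative $\times_R$-bialgebra $\mathcal H$. They presented it as a smash product $R\#D$, with $D$ satisfying (i)--(iv), in characteristic zero, and as a quotient of one in positive characteristic.

Our aim is to remove all five assumptions. Let $D$ be \emph{any} bialgebra and $K$ \emph{any} simple commutative $D$-module algebra. The main result, Theorem \ref{thm:Galois}, states that for every Picard-Vessiot ring $A$ over $K$, finitely generated or not, the closed subgroup schemes of the Galois group correspond bijectively to the inverse-closed intermediate $D$-module algebras in a canonical localization $L$ of $A$. If $K$ is artinian, $L$ is the total quotient ring. Theorem \ref{thm:exist} gives, for algebraically closed constants, a necessary and sufficient condition for a family of $K\#D$-modules to have a Picard-Vessiot ring, which is then unique. For a Hopf algebra $D$, a field $K$ and a single finite-dimensional module $V$, the condition reads
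\[
\sum (d_1x)(d_2v)=\sum(d_2x)(d_1v),\qquad
\sum d_1v\otimes_K d_2w=\sum d_2v\otimes_K d_1w,
\]
where $d\in D$, $x\in K$, $v,w\in V$. For iterative $q$-difference operators it is exactly the relation that defines $\mathcal H$.

The closest earlier results are the following. Andr\'e \cite{An} (2001) worked over simple noetherian rings with non-commutative differentials. Maurischat treated differentially simple rings \cite{M1} (2014), and then algebras in symmetric tensor categories \cite{M2} (2017). Once a suitable symmetric category is at hand, existence, uniqueness and the torsor property for one module belong to his theory and to that of Deligne \cite{De} (1990), and our proofs of them follow the known pattern. The Galois correspondence of \cite{M1,M2}, however, covers only the \emph{normal} subgroup schemes. Toma\v si\'c and Noohi \cite{TN} (2024) give a geometric Galois theory of differential schemes. Over a constant base field, non-commutative algebras, which we do not consider, are treated by Masuoka, Saito and Umemura \cite{MSU} (2020), and by Skryabin \cite{Sk} (preprint, 2026), who proves a correspondence for the artinian quotient ring of a Hopf algebra.

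Two points need new arguments. The action of $D$ must be extended to $L$ without an antipode or a coradical filtration; we use the Galois group for this. Also, $L$ need not be semilocal, so invariant fractions are not easily found; we construct their denominators by a degree estimate which is uniform over $\Spec K$.

Section \ref{sec:prelim} introduces admissible modules, and Section \ref{sec:PV} treats Picard-Vessiot rings. The ring $L$ is constructed in Section \ref{sec:quot}, and the main theorem is proved in Section \ref{sec:Galois}. Section \ref{sec:q} returns to \cite{MY}. There we prove that $\mathcal H$ is an explicit smash product in every characteristic (Theorem \ref{thm:smash}), and apply this to the inverse problem in Hardouin's theory.

\section{Preliminaries on admissible modules}\label{sec:prelim}

Throughout, $D$ is a bialgebra over a field $\Bbbk$, with coproduct $\Delta(d)=\sum d_1\otimes d_2$ and counit $\varepsilon$. A \emph{$D$-module algebra} is always non-zero and commutative. It is \emph{simple} if it has no $D$-stable ideal other than $0$ and itself. Actions are written by juxtaposition, and $V^D=\{v\in V\mid dv=\varepsilon(d)v,\ d\in D\}$.

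Let $K$ be a $D$-module algebra. A $K\#D$-module is a $K$-module $V$ with a $D$-action such that $d(xv)=\sum(d_1x)(d_2v)$ for $x\in K$, $v\in V$.

\begin{lemma}\label{lem:const}
If $K$ is simple, then $C=K^D$ is a field, and $K\otimes_CV^D\to V$ is injective for every $K\#D$-module $V$. If $W$ is a $C$-vector space with trivial action, every submodule of $K\otimes_CW$ is of the form $K\otimes_CW'$ with $W'\subset W$.
\end{lemma}

\begin{proof}
$K$ is a simple $K\#D$-module with endomorphism ring $C$, and $\Hom_{K\#D}(K,V)=V^D$. The assertions are thus standard facts on isotypic semisimple modules.
\end{proof}

We call a $K\#D$-module $V$ \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum(d_1x)(d_2v)=\sum(d_2x)(d_1v),\quad d\in D,\ x\in K,\ v\in V.
\end{equation}
In this case the diagonal action on $V\otimes_KW$ is well defined for every $K\#D$-module $W$, since
\[
\sum d_1(xv)\otimes d_2w=\sum d_1v\otimes(d_2x)(d_3w)=\sum d_1v\otimes d_2(xw).
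\]
If $W$ is balanced too, so is $V\otimes_KW$. Hence the balanced modules form a tensor category with unit $K$. A $D$-module algebra $B$ over $K$ is balanced because it is commutative, and $B\otimes_KW$ is a $B\#D$-module.

Two balanced modules $V$, $W$ \emph{commute} if the flip $V\otimes_KW\to W\otimes_KV$ is $D$-linear, that is, if
\begin{equation}\label{eq:comm}
\sum d_1v\otimes d_2w=\sum d_2v\otimes d_1w\quad\text{in } V\otimes_KW.
\end{equation}
This relation passes to direct sums, quotients and tensor products. The tensor product of two commuting $D$-module algebras over $K$, if non-zero, is a $D$-module algebra. So is the symmetric algebra of a module which commutes with itself.

\begin{definition}\label{def:adm}
A balanced module $V$ is \emph{rigid} if it is finitely generated projective over $K$, and $V^*=\Hom_K(V,K)$ has a (necessarily unique) structure of balanced module for which the evaluation $V^*\otimes_KV\to K$ and the coevaluation $K\to V\otimes_KV^*$ are $D$-linear. A family $\V$ of $K\#D$-modules is \emph{admissible} if its members are rigid and any two of them, equal or not, commute. A module $V$ is admissible if $\{V\}$ is. A directed union of quotients of admissible modules is said to be \emph{locally admissible}.
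\end{definition}

If a rigid module $V$ commutes with $W$, then so does $V^*$, since the flip equals the composite
\[
V^*\otimes W\to V^*\otimes W\otimes V\otimes V^*\to V^*\otimes V\otimes W\otimes V^*\to W\otimes V^*.
\]
Therefore an admissible family $\V$ remains admissible when duals, tensor products and finite direct sums are added. Let $\langle\V\rangle$ denote the class of quotients of direct sums of the modules so obtained. Its members are locally admissible and commute with each other.

\begin{remark}\label{rem:basechange}
Let $B$ be a $D$-module algebra over $K$ which commutes with an admissible module $V$. By \eqref{eq:comm}, $B\otimes_KV$ and $B\otimes_KV^*$ are balanced over $B$. The flips, evaluation and coevaluation over $B$ arise from those over $K$ by base extension. Hence $B\otimes_KV$ is admissible over $B$.
\end{remark}

\begin{lemma}\label{lem:Hopf}
If $D$ has an antipode $\mathcal S$, every balanced module $V$ which is finitely generated projective over $K$ is rigid.
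\end{lemma}

\begin{proof}
Let $W$ be balanced. For $f\in\Hom_K(V,W)$ put $(df)(v)=\sum d_1f(\mathcal S(d_2)v)$. By \eqref{eq:bal} for $V$ and $W$,
\[
(df)(xv)=\sum\bigl(d_2\mathcal S(d_3)x\bigr)\,d_1f(\mathcal S(d_4)v)=x\,(df)(v).
\]
So $\Hom_K(V,W)$ is a $K\#D$-module. It is balanced, since
\[
\sum(d_1f)((d_2x)v)=\sum d_1f\bigl((\mathcal S(d_3)d_4x)(\mathcal S(d_2)v)\bigr)=(d(xf))(v).
\]
The evaluation and the isomorphism $V\otimes_KV^*\simeq\End_K(V)$ are $D$-linear, and $\mathrm{id}_V$ is invariant.
\end{proof}

The use of determinantal ideals in the next proof is borrowed from Andr\'e \cite{An}.

\begin{lemma}\label{lem:flat}
Assume that $K$ is simple.
\begin{itemize}
\item[(1)] Every quotient of an admissible module is projective of constant finite rank over $K$.
\item[(2)] Every locally admissible module is flat over $K$. A $D$-module algebra $B$ over $K$ which is locally admissible is faithfully flat.
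\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $W$ be a submodule of an admissible module $V$. The map
\[
(V^*)^{\otimes r}\otimes W^{\otimes r}\to K,\qquad
\varphi_1\otimes\dots\otimes\varphi_r\otimes w_1\otimes\dots\otimes w_r\mapsto\det(\varphi_i(w_j))
\]
is $K\#D$-linear, being built from the inclusion $W\to V$, flips and evaluations. Its image $I_r$ is therefore $0$ or $K$. Since $I_0=K$ and $I_r=0$ for large $r$, we can choose $r$ with $I_r=K$, $I_{r+1}=0$.

Invert one of the generators $u=\det(\varphi_i(w_j))$ of $I_r$. Then $V$ is the direct sum of the free module on $w_1,\dots,w_r$ and $V'=\bigcap_i\ker\varphi_i$. If $w\in W\cap V'$, then $u\varphi(w)\in I_{r+1}=0$ for all $\varphi\in V^*$, whence $w=0$. Thus, Zariski-locally, $W$ is a free direct summand of rank $r$. The case $W=V$ shows that $V$ has constant rank, and Part 1 follows.

(2) Flatness follows from Part 1. The map $K\to B$ is injective since $K$ is simple. Both $B$ and $B/K$ are flat, so $B$ is faithfully flat.
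\end{proof}

\section{Picard-Vessiot rings}\label{sec:PV}

In Sections \ref{sec:PV}--\ref{sec:Galois}, $K$ is a simple $D$-module algebra, and $C=K^D$.

\subsection{}
A $D$-module algebra $A\supset K$ \emph{splits} a $K\#D$-module $V$ if $A\otimes_KV$ is generated over $A$ by $\omega(V)=(A\otimes_KV)^D$.

\begin{definition}\label{def:PV}
$A$ is a \emph{Picard-Vessiot} or \emph{PV ring} over $K$ if
\begin{itemize}
\item[(a)] $A$ is simple and faithfully flat over $K$, and $A^D=C$;
\item[(b)] $A$ splits the $K\#D$-module $A$.
\end{itemize}
\end{definition}

The principal algebras of \cite{AM} are PV rings, since they are simple and $K$-free \cite[Corollaries 2.5, 3.12]{AM}.

Assume (a). By Lemma \ref{lem:const}, $V$ is split if and only if $A\otimes_KV\simeq A\otimes_C\omega(V)$. Direct sums of copies of $A$ satisfy \eqref{eq:bal} and \eqref{eq:comm} over $A$, and the maps
\[
V\to A\otimes_KV,\qquad V\otimes_KW\to(A\otimes_KV)\otimes_A(A\otimes_KW)
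\]
are injective. Hence \emph{split modules are balanced and commute with each other}. They are closed under direct sums, quotients and tensor products.

\begin{proposition}\label{prop:torsor}
Let $A$ be a PV ring over $K$, and set $H=(A\otimes_KA)^D$.
\begin{itemize}
\item[(1)] $\G=\Spec H$ is an affine group scheme over $C$. For a commutative $C$-algebra $T$, $\G(T)$ is the group of $D$-linear $K\otimes_CT$-algebra automorphisms of $A\otimes_CT$. Moreover, $X=\Spec A$ is a $\G$-torsor over $K$.
\item[(2)] $\omega$ is a tensor equivalence from the split modules to the $\G$-modules. The split modules which are finitely generated over $K$ form an admissible family closed under duals, and $A$ is a directed union of such modules.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Since $A$ commutes with itself, $A\otimes_KA$ is a $D$-module algebra, and
\begin{equation}\label{eq:torsor}
A\otimes_CH\overset{\simeq}{\longrightarrow}A\otimes_KA
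\end{equation}
is an isomorphism of $D$-module algebras over $A$. The $D$-linear $K\otimes_CT$-algebra endomorphisms of $A\otimes_CT$ correspond to the $D$-linear $A$-algebra maps $A\otimes_KA\to A\otimes_CT$, and so to the $C$-algebra maps $H\to T$. Thus $\G$ is a monoid scheme acting on $X$ from the right, and \eqref{eq:torsor} says that $(x,g)\mapsto(x,xg)$ is an isomorphism. Consequently $(x,g,h)\mapsto(x,xg,xh)$ and $(x,g,h)\mapsto(x,xg,xgh)$ are isomorphisms. By descent so is $(g,h)\mapsto(g,gh)$, and $\G$ is a group scheme.

(2) Descent along the torsor gives $(A\otimes_KV)^{\G}=V$ for every $K$-module $V$, and
\begin{equation}\label{eq:descent}
A\otimes_KP^{\G}\simeq P
\end{equation}
for every $A$-module $P$ with a compatible $\G$-action. As the actions of $\G$ and $D$ commute, $W\mapsto(A\otimes_CW)^{\G}$ is a quasi-inverse of $\omega$. Clearly $\omega$ preserves tensor products, and $V$ is finitely generated if and only if $\dim_C\omega(V)<\infty$. It remains to recall that finite-dimensional $\G$-modules have duals, and that all $\G$-modules are locally finite.
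\end{proof}

We call $\G$ the \emph{PV group scheme}. The inclusion $H\subset A\otimes_KA$ corresponds to the morphism $\gamma:X\times_KX\to\G$ defined by $x\gamma(x,y)=y$. So the Hopf algebra structure of $H$ is determined by
\begin{equation}\label{eq:gamma}
\gamma(x,y)\gamma(y,z)=\gamma(x,z),\quad\gamma(x,x)=1,\quad\gamma(x,y)^{-1}=\gamma(y,x).
\end{equation}
By \eqref{eq:torsor} and descent, $A$ is finitely generated over $K$ if and only if $\G$ is algebraic; it is then finitely presented.

\subsection{}
Let $\V$ be a family of $K\#D$-modules, each finitely generated over $K$. A PV ring $A$ is a \emph{PV ring for $\V$} if it splits every $V\in\V$, and is generated as a $K$-algebra by the images of all $K\#D$-linear maps $V\to A$ and $V^*\to A$, $V\in\V$. For a single $K$-free module this means that $A$ is generated by the entries of a fundamental solution matrix and of its inverse. By Proposition \ref{prop:torsor}(2), every PV ring is a PV ring for some family, and a finitely generated one is so for a single module.

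\begin{theorem}[\textbf{Unique existence}]\label{thm:exist}
Assume that $C$ is algebraically closed. A PV ring for $\V$ exists if and only if $\V$ is admissible. It is unique up to isomorphism of $D$-module algebras over $K$.
\end{theorem}

\begin{proof}
The necessity is contained in Proposition \ref{prop:torsor}(2).

First let $V$ be a single admissible module, of rank $n$. Let $\beta_i$ and $\alpha_i$, $1\le i\le n$, be the natural maps from $V$ and from $V^*$, respectively, into the symmetric algebra of $V^n\oplus(V^*)^n$. Write the coevaluation as $1\mapsto\sum_lv_l\otimes\varphi_l$. The elements $\sum_l\beta_i(v_l)\alpha_j(\varphi_l)-\delta_{ij}$ are invariant, and so generate a $D$-stable ideal. Locally on $\Spec K$, the quotient by this ideal is the coordinate ring of $\mathrm{GL}_n$; in particular it is non-zero. Divide it by a maximal $D$-stable ideal, and call the result $A$. Then $A$ is simple and finitely generated, and it is faithfully flat by Lemma \ref{lem:flat}. The $\beta_i$ and $\alpha_i$ give isomorphisms $A\otimes_KV\simeq A^n\simeq A\otimes_KV^*$ of $A\#D$-modules.

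We claim that the field $C'=A^D$ equals $C$. We have $K\otimes_CC'\subset A$ with flat quotient, by Lemmas \ref{lem:const} and \ref{lem:flat}. Hence $\kappa\otimes_CC'\subset\kappa\otimes_KA$ for a residue field $\kappa$ of $K$. An element $c\in C'\setminus C$ is transcendental over $C$, so it would define a dominant morphism $\Spec(\kappa\otimes_KA)\to\mathbb A^1_\kappa$ of finite type. Its image would miss the infinitely many points $\lambda\in C$, as $c-\lambda$ is invertible. This contradicts the constructibility of the image.

Now let $\V=(V_i)_{i<\nu}$ be admissible and well-ordered. We construct a chain of simple $D$-module algebras $A_i\in\langle\V\rangle$ with $A_i^D=C$. Put $A_0=K$, and take unions at limit ordinals. To obtain $A_{i+1}$, apply the construction above over $A_i$ to $A_i\otimes_KV_i$, which is admissible by Remark \ref{rem:basechange}. Since $A_{i+1}$ is generated by $A_i$ and images of $V_i$ and $V_i^*$, it lies in $\langle\V\rangle$. The algebra $A=A_\nu$ is faithfully flat by Lemma \ref{lem:flat}. It splits all $V_i$ and $V_i^*$, hence all members of $\langle\V\rangle$, including itself. So it is a PV ring for $\V$.

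Let $A'$ be another one; it lies in $\langle\V\rangle$. Suppose that a $D$-linear $K$-algebra map $A_i\to A'$ is given. Then $A'\otimes_{A_i}A_{i+1}$ is non-zero, since $A_{i+1}$ is faithfully flat over $A_i$, and it is a quotient $D$-module algebra of $A'\otimes_KA_{i+1}$. As $A'$ splits $A_{i+1}$, it equals $A'\otimes_CT$, where $T$ is its algebra of invariants. This $T$ is non-zero and finitely generated, so there is a $C$-algebra map $T\to C$. It yields an extension $A_{i+1}\to A'$ of the given map. By induction we obtain a map $A\to A'$, which is injective since $A$ is simple. If $W=V_i$ or $V_i^*$, then $\Hom_{K\#D}(W,A)$ and $\Hom_{K\#D}(W,A')$ both have $C$-dimension equal to the rank of $W$. Hence the map is surjective.
\end{proof}

The passage to infinite families parallels Deligne's theorem that tannakian categories over an algebraically closed field are neutral; see \cite[Appendix B]{CS}.

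\section{The quotient ring of a Picard-Vessiot ring}\label{sec:quot}

Fix a PV ring $A$ over $K$, with $H$ and $\G$ as above. The field $C$ is arbitrary.

\subsection{}
We first record the cases in which invariants in $A$ suffice.

\begin{lemma}\label{lem:affine}
Let $\G'=\Spec H/\fa$ be a closed subgroup scheme. Assume that {\rm(a)} $\G'$ is normal, or {\rm(b)} $\G$ is algebraic and $\dim\G'=\dim\G$. Then $A$ is faithfully flat over $A'=A^{\G'}$, and $\fa$ generates the kernel of $A\otimes_KA\to A\otimes_{A'}A$. In Case {\rm(a)}, $A'$ is a PV ring over $K$ with PV group scheme $\G/\G'$. In Case {\rm(b)}, $A'$ is finite over $K$.
\end{lemma}

\begin{proof}
Set $H'=H^{\G'}$. In both cases $\G\to\Spec H'$ is a $\G'$-torsor; $H'$ is a Hopf subalgebra in Case (a), and is finite-dimensional in Case (b) \cite[III, \S3]{DG}. Taking invariants in the right-hand factors of \eqref{eq:torsor} gives $A\otimes_CH'\simeq A\otimes_KA'$. By descent along $K\to A$, $X\to\Spec A'$ is a $\G'$-torsor, and $A'$ is faithfully flat over $K$, and finite in Case (b).

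In Case (a), $H'$ is invariant under $\G'$ on both sides, so $H'\subset A'\otimes_KA'$. The map $A'\otimes_CH'\to A'\otimes_KA'$ is bijective, since it becomes so over $A$. A non-zero $D$-stable ideal of $A'$ generates the unit ideal of $A$, and so equals $A'$.
\end{proof}

Every Hopf subalgebra of $H$ arises from a normal subgroup scheme \cite[III, \S3]{DG}. Writing $H$ as the directed union of its finitely generated Hopf subalgebras $H_\lambda$, we thus write $A$ as a directed union of finitely generated PV rings $A_\lambda$.

\begin{definition}\label{def:L}
Let $S$ be the set of elements of $A$ which are non-zero divisors in $\kappa\otimes_KA$ for the residue field $\kappa$ of every prime ideal of $K$. We call $L=S^{-1}A$ the \emph{quotient ring of $A$ over $K$}.
\end{definition}

The multiplicative set $S$ is saturated, and $0\notin S$. In the next proof, the reduction to convolution-invertibility is the usual one; see \cite[Lemma 2.7]{AM}, \cite{SO}.

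\begin{proposition}\label{prop:extend}
$L$ has a unique structure of $D$-module algebra over $A$. It includes $A$, is simple, commutes with itself over $K$, and satisfies $L^D=C$.
\end{proposition}

\begin{proof}
The action is an algebra map $\rho:A\to\Hom(D,A)$, $\rho(a)(d)=da$, into the convolution algebra. We show that $\rho(s)$ is invertible in $\Hom(D,L)$ for $s\in S$. As inverses are unique, we may replace $D$ by a finite-dimensional subcoalgebra. Let $E$ be its dual algebra, so that $\rho$ takes values in $A\otimes_\Bbbk E$. It suffices to show that the determinant $u\in A$ of the left multiplication by $\rho(s)$ on this free $A$-module lies in $S$.

Let $\kappa$ be a residue field of $K$, and set $P=\kappa\otimes_KA\otimes_\Bbbk E$. Let $\G$ act on $P$ through the factor $A$, and let $A$ act by left multiplication \emph{through $\rho$}. These actions are compatible because $\G$ commutes with $D$. By \eqref{eq:descent},
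\[
P\simeq A\otimes_KP_0,\qquad P_0=P^{\G}=\kappa\otimes_\Bbbk E,
\]
where $K$ acts on $P_0$ through $\rho$. The subalgebra $\kappa\rho(K)$ of $P_0$ is commutative and finite-dimensional over $\kappa$. A composition series of $P_0$ over it has as factors field extensions of residue fields of $K$. Since $A$ is $K$-flat and $s\in S$, it follows that $s$ acts injectively on $P$. An injective endomorphism of a finite free module has a non-zero divisor as its determinant. So $u$ is a non-zero divisor in $\kappa\otimes_KA$, as required.

Thus $\rho$ extends uniquely to an algebra map $L\to\Hom(D,L)$. The identities $(de)x=d(ex)$ and $1x=x$ hold on $L$, since they equate algebra maps $L\to\Hom(D\otimes D,L)$, resp.\ $L\to L$, which agree on $A$. Similarly, \eqref{eq:comm} for $L$ says that the two evident algebra maps $L\to\Hom(D,L\otimes_KL)$ have commuting images, and this follows from the same fact for $A$.

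The kernel of $A\to L$ is $D$-stable, hence zero. Every non-zero ideal of $L$ meets $A$ non-trivially, so $L$ is simple. For $c\in L^D$, the ideal $\{a\in A\mid ac\in A\}$ is non-zero and $D$-stable, whence $c\in A^D=C$.
\end{proof}

In Case (a) of Lemma \ref{lem:affine}, faithful flatness shows that $S\cap A'$ is the set which Definition \ref{def:L} attaches to $A'$. So the quotient ring of $A'$ is a $D$-module subalgebra of $L$. In particular, $L$ is the directed union of the quotient rings $L_\lambda$ of the $A_\lambda$.

\subsection{}
In this subsection $A$ is finitely generated. Call a prime ideal $\fp$ of $A$ \emph{generic} if it is minimal in its fiber over $\Spec K$. Let $E_\fp$ and $\kappa_\fp$ denote the residue fields of $\fp$ and of $\fp\cap K$. After a field extension each fiber is isomorphic to $\G$, so it is equidimensional and has no embedded point. Hence $S$ is the complement of the union of all generic primes. For each of them, $A\to E_\fp$ extends to $L$, and $\trdeg(E_\fp/\kappa_\fp)=\dim\G$.

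We call a tuple $a=(a_0,\dots,a_m)$ in $L$ \emph{non-constant} if for every generic $\fp$, some ratio $a_i/a_j$ is defined in $E_\fp$ and is transcendental over $\kappa_\fp$. The following is a variant of the avoidance lemma for families of Gabber, Liu and Lorenzini \cite[Theorem 5.1]{GLL}. We give a direct proof.

\begin{lemma}\label{lem:avoid}
If $a$ is non-constant, there is a form $F\in\mathbb Z[T_0,\dots,T_m]$ of positive degree such that $F(a)$ is invertible in $L$.
\end{lemma}

\begin{proof}
Let $E/\kappa'$ be a function field in one variable. For $u\in E$, put $\deg u=[E:\kappa'(u)]$ if $u$ is transcendental, and $\deg u=0$ otherwise. This is the degree of the polar divisor, so $\deg(u\pm v)\le\deg u+\deg v$ and $\deg u^r=r\deg u$.

\emph{Step 1.} Fix $b\ge1$. We construct forms $F_m$ of positive degree such that, for all $E/\kappa'$, we have $F_m(u_0,\dots,u_m)\ne0$ whenever all defined ratios $u_i/u_j$ have degree $\le b$, and one of them has positive degree. For $m=0$ the condition is vacuous; take $F_0=T_0$. For $m>0$ let $e$ be the degree of $F_{m-1}$, and set
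\[
n=mb+1,\qquad r=mbn^m+1,\qquad g=\sum_{i=1}^mT_i^{\,n^i},
\]
\[
F_m=F_{m-1}(T_1,\dots,T_m)^r+T_0^{\,re}\,g(T_1/T_0,\dots,T_m/T_0).
\]
The second summand is a form divisible by $T_0$, so induction settles the case $u_0=0$. Otherwise we may suppose $u_0=1$. Let $i$ be the largest index with $\deg u_i>0$. In $g(u_1,\dots,u_m)$ the $i$-th term has degree $\ge n^i$, while the sum of the others has degree $\le(m-1)bn^{i-1}<n^i$. Therefore $0<\deg g(u_1,\dots,u_m)<r$. Since the degree of an $r$-th power is divisible by $r$, we get $F_m(u)\neq0$.

\emph{Step 2.} Clearing denominators, we may suppose $a_i\in A$. Write $A=K[Y_1,\dots,Y_l]/(f_1,\dots,f_s)$, and represent the $a_i$ by polynomials. Let $c\ge1$ bound the degrees of these and of the $f_j$, and put $b=c^{s+1}$.

Let $\fp$ be generic, and let $y_k\in E_\fp$ be the image of $Y_k$. Complete a transcendental ratio to a transcendence basis of $E_\fp/\kappa_\fp$ by elements $y_k$, $k\in\Lambda$, and set $\kappa'=\kappa_\fp(y_k\mid k\in\Lambda)$. Then $E_\fp/\kappa'$ is a function field in one variable in which some ratio has positive degree. Let $u=a_i/a_j$ be any such ratio, and consider over $\kappa'(u)$ the affine scheme defined by
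\[
f_1=\dots=f_s=0,\qquad Y_k=y_k\ (k\in\Lambda),\qquad a_i(Y)=u\,a_j(Y).
\]
The coordinate ring of its open part $a_j\ne0$ is a localization of $\kappa_\fp\otimes_KA$. In it $\fp$ gives a minimal prime whose residue field $E_\fp$ is finite over $\kappa'(u)$. This is an isolated point of degree $\deg u$. By B\'ezout's inequality \cite[Example 8.4.2]{F}, the degree of an isolated point of an intersection of hypersurfaces is at most the product of their degrees. Hence $\deg u\le b$.

As $b$ does not depend on $\fp$, Step 1 shows that $F_m(a)$ lies in no generic prime.
\end{proof}

By the \emph{minors} of a tuple $a$ we mean the elements $a_i\otimes a_j-a_j\otimes a_i$ of $L\otimes_KL$. Note that $H\subset A\otimes_KA\subset L\otimes_KA\subset L\otimes_KL$ by flatness.

\begin{lemma}\label{lem:nonconst}
Let $\G'=\Spec H/\fa$ be a closed subgroup scheme with $\dim\G'<\dim\G$. If $a_0,\dots,a_m$ generate the unit ideal of $L$, and the ideal generated by their minors includes $\fa$, then $a$ is non-constant.
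\end{lemma}

\begin{proof}
Let $\fp$ be generic, and let $E_0\subset E_\fp$ be the field generated over $\kappa_\fp$ by the defined ratios. Let $\Omega$ be a free composite of two copies of $E_\fp$ over $E_0$. The natural map $L\otimes_KL\to\Omega$ kills the minors, hence $\fa$. By \eqref{eq:torsor}, $\Omega$ is generated over the first copy by the image of $H/\fa$. So
\[
\trdeg(E_\fp/E_0)=\trdeg(\Omega/E_\fp)\le\dim\G'<\trdeg(E_\fp/\kappa_\fp),
\]
and $E_0$ is transcendental over $\kappa_\fp$.
\end{proof}

\section{The Galois correspondence}\label{sec:Galois}

Let $A$ be any PV ring over $K$, with quotient ring $L$. We call an intermediate $D$-module algebra $K\subset M\subset L$ \emph{full} if every element of $M$ which is invertible in $L$ is invertible in $M$. For a closed subgroup scheme $\G'=\Spec H/\fa$, let $(\fa)$ denote the ideal of $L\otimes_KL$ generated by $\fa$, and define, as in \cite{T,AM},
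\[
L^{\G'}=\{x\in L\mid x\otimes1-1\otimes x\in(\fa)\}.
\]
Since $(\fa)$ is $D$-stable, this is the equalizer of two $D$-linear algebra maps. So it is a full intermediate $D$-module algebra.

\begin{theorem}[\textbf{Galois correspondence}]\label{thm:Galois}
Let $D$ be a bialgebra, $K$ a simple $D$-module algebra, and $A$ a PV ring over $K$, with PV group scheme $\G$ and quotient ring $L$.
\begin{itemize}
\item[(1)] $\G'\mapsto L^{\G'}$ is an inclusion-reversing bijection from the closed subgroup schemes of $\G$ to the full intermediate $D$-module algebras in $L/K$. If $M=L^{\G'}$, then $M$ is simple, $L$ is faithfully flat over $M$, and $AM$ is a PV ring over $M$ with PV group scheme $\G'$.
\item[(2)] $\G'$ is normal if and only if $L^{\G'}$ is the quotient ring of a PV ring $A'\subset A$ over $K$. In this case $A'=A^{\G'}$, and its PV group scheme is $\G/\G'$.
\item[(3)] $\G'$ is geometrically reduced if and only if $\Omega\otimes_ML$ is reduced for every field $\Omega$ over $M=L^{\G'}$.
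\end{itemize}
\end{theorem}

For an intermediate $D$-module algebra $M$, let $J_M$ be the kernel of $L\otimes_KL\to L\otimes_ML$, and set $\fa_M=H\cap J_M$. The next lemma adapts Takeuchi's argument \cite{T}.

\begin{lemma}\label{lem:ideals}
We have the following.
\begin{itemize}
\item[(1)] $H\cap(\fa)=\fa$ for every Hopf ideal $\fa$.
\item[(2)] $J_M\cap(L\otimes_KA)=L\otimes_C\fa_M$, $J_M=(\fa_M)$, and $\fa_M$ is a Hopf ideal.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $s\in S$, the element $s\otimes1$ is a non-zero divisor in $(A\otimes_KA)/\fa(A\otimes_KA)=A\otimes_CH/\fa$. By \eqref{eq:gamma} the flip induces the antipode on $H$, and so preserves $\fa$. Hence $1\otimes s$ is a non-zero divisor too, and $A\otimes_CH/\fa$ embeds into its localization $(L\otimes_KL)/(\fa)$.

(2) The ideal $J_M$ is $D$-stable, so the first equation follows from Lemma \ref{lem:const}, applied to $L\otimes_KA=L\otimes_CH$. The second follows by localization. Set $\bar H=H/\fa_M$ and $P=L\otimes_ML$. Then $P$ includes $L\otimes_C\bar H$ and is a localization of it. So $P$ is flat over $L$ on the left, and by symmetry on the right. This gives embeddings
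\[
\bar H\otimes_C\bar H\subset P\otimes_L(L\otimes_C\bar H)\subset P\otimes_LP=L\otimes_ML\otimes_ML.
\]
By \eqref{eq:gamma}, they send the class of $\Delta(h)$ to the image of $h$ under $x\otimes y\mapsto x\otimes1\otimes y$, which is zero if $h\in\fa_M$. Finally, $J_M$ is killed by the multiplication and is stable under the flip. So $\fa_M$ is killed by the counit and is stable under the antipode.
\end{proof}

\begin{proposition}\label{prop:full}
If $M$ is full and $I$ is an ideal of $M$ with $IL=L$, then $I=M$.
\end{proposition}

\begin{proof}
Each $M\cap L_\lambda$ is full in $L_\lambda$, and $(I\cap L_\lambda)L_\lambda=L_\lambda$ for some $\lambda$. So we may suppose that $A$ is finitely generated. Set $\G'=\Spec H/\fa_M$.

Suppose $\dim\G'=\dim\G$, and set $A'=A^{\G'}$. We use Lemma \ref{lem:affine}. Given a prime $\fp'$ of $A'$, choose a prime of $A$ over it, and then a generic prime $\fp$ which it includes and which lies in the same fiber over $\Spec K$. Since $A'$ is finite over $K$, we have $\fp\cap A'=\fp'$. Hence $L$ is faithfully flat over $A'$. As $J_{A'}=(\fa_M)=J_M$, descent gives $M\subset A'$. Since $A'$ is integral over $M$, the map $\Spec L\to\Spec M$ is surjective, whence $I=M$.

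Suppose $\dim\G'<\dim\G$. Since $\fa_M$ is finitely generated, there are $x_0=1,x_1,\dots,x_m\in M$ whose minors generate $J_M$. This tuple is non-constant by Lemma \ref{lem:nonconst}. Choose finitely many $c_i\in I$ which generate the unit ideal of $L$. Then the tuple $(c_ix_j)_{i,j}$ is non-constant as well. By Lemma \ref{lem:avoid}, $I$ contains an element invertible in $L$, and hence in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Galois}]
(1) Let $M$ be full, and set $B=AM$, $\bar H=H/\fa_M$. A non-zero $D$-stable ideal of $M$ generates the unit ideal of $L$, so $M$ is simple by Proposition \ref{prop:full}. Recall that $A$ is a directed union of admissible modules $V$. Each commutes with $M$, since $M\otimes_KV\subset L\otimes_KV\subset L\otimes_KL$. By Remark \ref{rem:basechange}, $B$ is locally admissible over $M$, and by Lemma \ref{lem:flat} it is faithfully flat. So $L=S^{-1}B$ is flat over $M$, and faithfully so by Proposition \ref{prop:full}. Descent and Lemma \ref{lem:ideals}(2) now give $M=L^{\Spec\bar H}$.

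By flatness, $B\otimes_MB\subset L\otimes_MB\subset L\otimes_ML$. The first two rings are the images of $B\otimes_KA$ and $L\otimes_KA$, so they equal $B\otimes_C\bar H$ and $L\otimes_C\bar H$. To see that $B$ is a PV ring over $M$ with group scheme $\Spec\bar H$, it remains to prove it simple. Let $I\ne B$ be a $D$-stable ideal. By Lemma \ref{lem:const}, $L\otimes_MI=L\otimes_C\mathfrak b$ with $\mathfrak b\subset\bar H$. Since $B/I$ is $M$-flat by Lemma \ref{lem:flat}, the map $B\otimes_M(B/I)\to L\otimes_M(B/I)$ is injective, and so $\mathfrak b\subset B\otimes_MI$. The flip therefore sends $\mathfrak b$ into
\[
(I\otimes_MB)\cap\bar H=(I\otimes_C\bar H)\cap(1\otimes\bar H)=0.
\]
Thus $\mathfrak b=0$ and $I=0$.

Conversely, let $\G'=\Spec H/\fa$ be given, and set $M=L^{\G'}$. We must show $\fa_M=\fa$. Since $J_M\subset(\fa)$, Lemma \ref{lem:ideals}(1) gives $\fa_M\subset\fa$. It remains to show $\fa\subset J_M$. The ideal $\fa$ is the union of the Hopf ideals $\fa\cap H_\lambda$, and the corresponding invariants in $L_\lambda$ lie in $M$. So we may suppose that $A$ is finitely generated. If $\dim\G'=\dim\G$, then Lemma \ref{lem:affine} gives $J_{A'}=(\fa)$ for $A'=A^{\G'}$. Thus $A'\subset M$, and we are done.

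Suppose $\dim\G'<\dim\G$. By Chevalley's theorem \cite[Theorem 4.27]{Mi}, $\G'$ is the scheme-theoretic stabilizer of a line $Cw$ in a finite-dimensional $\G$-module $W$. Embed $V=(A\otimes_CW)^{\G}$ as a direct summand of the $K$-module $K^{m+1}$, and let $a=(a_0,\dots,a_m)$ be the image of $w$ under
\[
A\otimes_CW\simeq A\otimes_KV\subset A^{m+1}.
\]
The $a_i$ generate the unit ideal. A point $x$ of $X$ with values in a $K$-algebra $T$ gives an isomorphism $\iota_x:T\otimes_CW\to T\otimes_KV$, with $\iota_x(w)=a(x)$ and $\iota_{xg}=\iota_x\circ g$. So $a(x)$ and $a(y)$ span the same line if and only if $\gamma(x,y)\in\G'(T)$. This means that the minors of $a$ generate $\fa(A\otimes_KA)$.

By Lemmas \ref{lem:avoid} and \ref{lem:nonconst}, there is a form $F$, of degree $r>0$, such that $u=F(a)$ is invertible in $L$. For every monomial $Q$ of degree $r$, the element $Q(a)\otimes u-u\otimes Q(a)$ lies in the ideal of minors, so $Q(a)/u\in M$. Hence in $L\otimes_ML$,
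\[
a_k^{r-1}a_i\otimes a_l^{r-1}a_j=u\otimes u^{-1}a_k^{r-1}a_l^{r-1}a_ia_j,
\]
which is symmetric in $i$, $j$. The elements $a_k^{r-1}\otimes a_l^{r-1}$ generate the unit ideal, so all minors vanish in $L\otimes_ML$. Thus $\fa\subset J_M$.

(2) Let $\G'=\Spec H/\fa$ be normal, and let $L'$ be the quotient ring of the PV ring $A'=A^{\G'}$. Since $S$ is saturated and $L'=(S\cap A')^{-1}A'$, the algebra $L'$ is full. By Lemma \ref{lem:affine}, $J_{L'}=J_{A'}=(\fa)$, so $L'=L^{\G'}$ by the proof of Part 1. Conversely, if $A'\subset A$ is a PV ring over $K$, then $H'=(A'\otimes_KA')^D$ is a Hopf subalgebra of $H$ by \eqref{eq:gamma}. For the corresponding normal subgroup scheme $\mathbf N$ we have $A\otimes_KA'=A\otimes_CH'=A\otimes_KA^{\mathbf N}$. So $A'=A^{\mathbf N}$, and its quotient ring is $L^{\mathbf N}$.

(3) The ring $\Omega\otimes_ML$ is a localization of $\Omega\otimes_MB$, the coordinate ring of a $\G'$-torsor over $\Omega$. This proves the ``only if'' part. For the converse take an algebraically closed field $\Omega$ over $L$. Then $\Omega\otimes_ML$ is a localization of $\Omega\otimes_C\bar H$ to which the counit extends. So the local ring of $\G'_\Omega$ at the identity is reduced. By faithful flatness the same holds for each algebraic quotient of $\G'_\Omega$. These quotients are then reduced by homogeneity, and so is $\G'_\Omega$.
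\end{proof}

\begin{remark}\label{rem:artinian}
Suppose that $K$ is artinian. Each residue field $\kappa$ embeds into $K$ as a module, so $\kappa\otimes_KA$ embeds into $A$. Hence $S$ consists of all non-zero divisors, and $L$ is the total quotient ring of $A$. If $A$ is finitely generated, its generic primes are its finitely many minimal primes, so $L$ is artinian. Whenever $L$ is artinian, $M$ is full if and only if it is artinian simple. Indeed, the artinian property descends along the faithfully flat map $M\to L$, and non-zero divisors of an artinian ring are invertible. Thus we recover the correspondence of \cite[Theorem 3.9]{AM}.
\end{remark}

\begin{example}
(1) Let $K=\mathbb C[t]$ with the derivation $d/dt$. The Airy equation $y''=ty$ has $\G=\mathrm{SL}_2$. If $\G'$ is the Borel subgroup stabilizing the line of a non-zero solution $y$, then $A^{\G'}=K$, so $\G'$ is not detected in $A$. But $y\in S$, and $L^{\G'}$ contains $y'/y$. No non-constant polynomial in $t$ is invertible in $L$.

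(2) Let $\operatorname{char}\Bbbk=p>0$, $K=\Bbbk$, and $D=\Bbbk[\partial]$ with $\partial$ primitive. The equation $\partial y=y$ has the PV ring $\Bbbk[y]/(y^p-1)$, with $\G=\mu_p$. Being non-reduced, this ring cannot arise from \cite{AM} for any choice of Hopf algebra.
\end{example}

\section{How iterative $q$-difference rings fit in}\label{sec:q}

\subsection{}
We first show that over a field, the method of \cite{MY} captures our commutation conditions exactly.

\begin{proposition}\label{prop:xR}
Let $K$ be a $D$-module algebra which is a field. The members of a family $\V$ of $K\#D$-modules are balanced and commute with each other (and with themselves) if and only if they are modules over one cocommutative quotient $\times_K$-bialgebra of $K\#D$.
\end{proposition}

\begin{proof}
In such a quotient $\mathcal A$ we have $\sum d_1\otimes d_2=\sum d_2\otimes d_1$ in $\mathcal A\otimes_K\mathcal A$. Applying this to $(x,v)$ and to $(v,w)$ gives \eqref{eq:bal} and \eqref{eq:comm}.

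Conversely, let $I$ be the ideal of $K\#D$ annihilating all tensor products $P$ of members of $\V$, including $P=K$. It is the orthogonal of the $K$-span $\mathcal E$ of the functionals $z\mapsto\varphi(zv)$, where $v\in P$, $\varphi\in\Hom_K(P,K)$. Products of such functionals come from tensor products. So $\mathcal E$ is a subalgebra of the dual of the $K$-coalgebra $K\#D$, and it is commutative by \eqref{eq:comm}. Hence $I$ is a coideal \cite[Proposition 1.4.6]{Sw}, and $(K\#D)/I$ is cocommutative. A cocommutative, $K$-projective quotient by an ideal and coideal is a $\times_K$-bialgebra \cite[Lemma 2.3]{MY}.
\end{proof}

\subsection{}
Let $q$ be a root of unity of order $N>1$, and let $\Bbbk$ be generated by $q$ over the prime field. We recall what we need from \cite[Section 3]{MY}. There is a Hopf algebra $H_q$ with basis $\sigma^i\delta^{(k)}$, $0\le i<N$, $k\ge0$, in which $\sigma$ is grouplike of order $N$, $\delta^{(0)}=1$, and
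\[
\delta^{(k)}\sigma=q^k\sigma\delta^{(k)},\quad
\delta^{(i)}\delta^{(j)}=\binom{i+j}{i}_q\delta^{(i+j)},\quad
\Delta(\delta^{(k)})=\sum_{i+j=k}\sigma^j\delta^{(i)}\otimes\delta^{(j)}.
\]
An iterative $q$-difference ring $R$ is an $H_q$-module algebra. It includes $\Bbbk(t)$, on which $\sigma t=qt$ and $\delta^{(k)}t^n=\binom nk_qt^{n-k}$, and it is annihilated by
\[
\xi=\delta^{(1)}-\frac1{(q-1)t}(\sigma-1).
\]
The quotient $\mathcal H_R=(R\#H_q)/(\xi)$ is a cocommutative $\times_R$-bialgebra, with left $R$-basis $\sigma^i\delta^{(nN)}$, $0\le i<N$, $n\ge0$ \cite[Lemma 3.9, Theorem 3.15]{MY}. Iterative $q$-difference modules are the $\mathcal H_R$-modules which are finite free over $R$ \cite[Proposition 3.17]{MY}.

For $d=\delta^{(1)}$ and $x=t$, Condition \eqref{eq:bal} reads $qt\,\delta^{(1)}v+v=\sigma v+t\,\delta^{(1)}v$, that is, $\xi v=0$. Conversely, $\mathcal H_R$-modules satisfy \eqref{eq:bal} and \eqref{eq:comm} by cocommutativity. By Lemma \ref{lem:Hopf}, iterative $q$-difference modules are therefore exactly the $R$-free admissible $R\#H_q$-modules. The three theorems of \cite[Claim 4.1]{MY} are thus obtained from Theorem \ref{thm:exist}, Proposition \ref{prop:torsor} and Theorem \ref{thm:Galois} by taking $D=H_q$, a field $K$ and a single module; see Remark \ref{rem:artinian}.

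Let $\mathbb D=\bigoplus_{n\ge0}\Bbbk\partial^{(n)}$ be the Hopf algebra of an iterative derivation:
\[
\partial^{(i)}\partial^{(j)}=\binom{i+j}{i}\partial^{(i+j)},\qquad
\Delta(\partial^{(n)})=\sum_{i+j=n}\partial^{(i)}\otimes\partial^{(j)}.
\]
Set $D_q=\Bbbk\langle\sigma\rangle\otimes\mathbb D$, where $\langle\sigma\rangle$ is cyclic of order $N$. In characteristic zero, an isomorphism as below is given by \cite[Proposition 4.5]{MY}. In positive characteristic, \cite[Proposition 4.7]{MY} gives a surjection from the smash product by a larger Hopf algebra. Related splittings of twisted Weyl algebras at roots of unity are found in \cite{GLQ}.

\begin{theorem}\label{thm:smash}
In every characteristic, $R$ is naturally a $D_q$-module algebra on which $\mathbb D$ extends the iterative derivation by $s=t^N$ on $\Bbbk(s)$, and $\mathcal H_R\simeq R\#D_q$ as $\times_R$-bialgebras. The functor $V\mapsto V^\sigma$ is a symmetric tensor equivalence from the $\mathcal H_R$-modules to the $R^\sigma\#\mathbb D$-modules.
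\end{theorem}

\begin{proof}
The field $F=\Bbbk(t)$ is Galois over $\Bbbk(s)$ with group $\langle\sigma\rangle$. So the iterative derivation by $s$ extends uniquely to $F$ \cite[Section 2.1]{MaP}, and by uniqueness it commutes with $\sigma$. Thus $F$ is a $D_q$-module algebra.

Consider the map $\operatorname{ad}(P)=Ps-sP$ on $\End_\Bbbk(F)$. Its kernel is $\mathcal D_0=\End_{\Bbbk(s)}(F)=\bigoplus_iF\sigma^i$, and it is left $\mathcal D_0$-linear. By induction, any sequence with $P_0=1$ and $\operatorname{ad}(P_n)=P_{n-1}$ is a left $\mathcal D_0$-basis of $\mathcal D=\bigcup_n\ker\operatorname{ad}^n$. The $\partial^{(n)}$ form such a sequence. So do the $\delta^{(nN)}$, because $\delta^{(N)}s=1$, and $\delta^{(k)}s=0$ for $k\ne0,N$. Hence the actions on $F$ map both $F\#D_q$ and $\mathcal H_F$ isomorphically onto $\mathcal D$. In both, the coalgebra structure satisfies $\varepsilon(P)=P(1)$ and $P(xy)=\sum P_{(1)}(x)P_{(2)}(y)$. These equations determine it, since $\mathcal D\otimes_F\mathcal D$ embeds into $\Hom_\Bbbk(F\otimes F,F)$. Thus $F\#D_q\simeq\mathcal H_F$ as $\times_F$-bialgebras.

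Comparing bases, we have $\mathcal H_R=R\otimes_F\mathcal H_F$. So the algebra map $D_q\to\mathcal H_F\to\mathcal H_R$ induces an isomorphism $R\otimes D_q\simeq\mathcal H_R$ of $R$-coalgebras, and makes $R$ into a $D_q$-module algebra. The relation $z\cdot x=\sum z_1(x)\,z_2$, $x\in R$, holds in $R\#H_q$ and hence in $\mathcal H_R$. So the isomorphism is multiplicative for the smash product.

Finally, $N$ is invertible in $\Bbbk$, and the eigenspace decomposition of an $R\#D_q$-module under $\sigma$ is $V=\bigoplus_{0\le i<N}t^iV^\sigma$. Hence $R\otimes_{R^\sigma}V^\sigma\simeq V$, and the symmetric tensor functor $R\otimes_{R^\sigma}(-)$ is a quasi-inverse of $V\mapsto V^\sigma$.
\end{proof}

\begin{corollary}
Let $K$ be an iterative $q$-difference field which is finitely generated over its algebraically closed field $C$ of constants. Then every reduced affine algebraic group scheme over $C$ is the PV group scheme of an iterative $q$-difference module over $K$.
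\end{corollary}

\begin{proof}
The equivalence of Theorem \ref{thm:smash} preserves commutative algebras, their ideals and invariants. So it preserves PV rings and their group schemes. The iterative differential field $K^\sigma$ is finitely generated over its field $C$ of constants, and $s\notin C$. Over any such field, every reduced affine algebraic group scheme is a Galois group. This is due to Bachmayr, Harbater and Hartmann \cite[Section 4]{BHH} in characteristic zero, and to Maurischat \cite[Main Theorem]{M3} in positive characteristic.
\end{proof}

\end{document}
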